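# A short proof of the Qu–Tan–Li–Gong bound on differentially 4-uniform permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qu, Tan, Li and Gong proved that, for even $n$, preferred Boolean functions give at least $2^{(2^n+2)/3-4n^2-2n}$ CCZ-inequivalent differentially 4-uniform permutations of $\mathbb F_{2^n}$. We give a short, self-contained proof of their full theorem. The equation defining preferred functions is equivalent to a symmetric system in three variables, so the constraints can be counted without solving it. A further short argument shows that the constraints are independent, which answers a problem posed in their paper.

## 1. The theorem

Let $n\ge2$ be even, $q=2^n$ and $K=\mathbb F_q$, with the convention $0^{-1}=0$. Dimensions and ranks are taken over $\mathbb F_2$.

A map $G:K\to K$ is *differentially 4-uniform* if $G(x)+G(x+a)=b$ has at most four solutions for all $a\ne0$ and all $b$. Two maps are *CCZ-equivalent* if an $\mathbb F_2$-affine permutation of $K^2$ takes the graph of one to the graph of the other.

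Call $f:K\to\mathbb F_2$ *periodic* if $f(x+1)=f(x)$ for all $x$. Put
$$
U=\Big\{(x,y)\in K^2:\ y\notin\mathbb F_2,\quad x^2+\frac xy+\frac1{y(y+1)}=0\Big\}.
$$
A *preferred Boolean function* is a periodic $f$ such that
$$
f(1/x)+f(1/x+y)+f(y)+f(0)=0\qquad\text{for all }(x,y)\in U. \tag{1}
$$
A map $R:K\to K$ is a *preferred function* if the periodic function $D_R(x)=\operatorname{Tr}(R(x)+R(x+1))$ satisfies (1). Denote these two classes by $\mathcal{PBF}$ and $\mathcal{PF}$, and put
$$
G_f(x)=x^{-1}+f(x^{-1}).
$$

Part (ii) of the theorem involves a matrix. Fix $\omega\in K$ of order 3, and let
$$
A_\alpha=\{\omega^i\alpha+\omega^{-i}\alpha^{-1}: i=0,1,2\},
$$
$$
L_1=\{\{x,x+1\}:x\in K\setminus\mathbb F_2\},\qquad L_2=\{A_\alpha:\alpha\in K\setminus\mathbb F_4\}.
$$
Let $M$ be the binary matrix, with columns indexed by $K\setminus\mathbb F_2$, whose rows are the indicator vectors of the members of $L_1\cup L_2$.

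**Theorem 1** (Qu, Tan, Li and Gong [1, §2.3]).

(i) *$\mathcal{PBF}$ and $\mathcal{PF}$ are $\mathbb F_2$-vector spaces.*

(ii) *$\dim\mathcal{PBF}=q-1-\operatorname{rank}M$ and $\dim\mathcal{PF}=nq+q/2-1-\operatorname{rank}M$.*

(iii) *The maps $G_f$ with $f\in\mathcal{PBF}$ (equivalently, the maps $G_{D_R}$ with $R\in\mathcal{PF}$) are differentially 4-uniform permutations. They represent at least $2^{(q+2)/3-4n^2-2n}$ CCZ-classes.*

### Previous work

The proof in [1] quotes the differential uniformity of $G_f$ from Qu, Tan, Tan and Li [2, Theorem 3.6]. It then solves the quadratic equation defining $U$ in three stages:

1. The trace criterion decides when the equation has roots.
2. A lemma of Lachaud and Wolfmann [3] gives $y=1+\alpha+\alpha^{-1}$.
3. The two roots are computed as rational functions of $\alpha$ and $\omega$, inverted and simplified.

This produces $M$, and (iii) is deduced from (ii).

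I know of no simpler proof of Theorem 1 in the later literature. Chen, Deng, Zhu and Qu [4] and Zha, Hu, Sun and Shan [5, Proposition 2] give necessary and sufficient conditions for $G_f$ to be a differentially 4-uniform permutation. Peng, Tan and Wang [6] construct a smaller explicit family, again using the trace criterion, the lemma of [3] and the explicit roots.

### What is new

We observe that the equation defining $U$ is equivalent to the system
$$
u+v+y=1,\qquad \frac1u+\frac1v+\frac1y=0,\qquad u,v,y\in K^*. \tag{S}
$$
In [1] the symmetry appears only at the end of the calculation, in the sets $A_\alpha$. Seeing it at the outset makes all three stages unnecessary. The system (S) also describes the only situation in which 4-uniformity can fail, so the result quoted from [2] takes one paragraph.

As a result, the bound for the maps $G_f$ is proved without traces, root formulas, the sets $A_\alpha$ or the matrix $M$. Part (ii) follows afterwards from the classical factorization of $X^3+Y^3+Z^3-3XYZ$. The last step of (iii), which compares a dimension with the number of affine maps, is the same as in [1]. No result from the references is assumed.

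We also prove the following. The rank formula was checked by computer for $6\le n\le14$ in [1, §2.3] and posed there as an open problem. I am not aware of an earlier proof.

**Theorem 2.** *The rows of $M$ are linearly independent. Hence*
$$
\operatorname{rank}M=\frac{2q-5}{3},\qquad \dim\mathcal{PBF}=\frac{q+2}{3},\qquad \dim\mathcal{PF}=nq-\frac{q-4}{6}.
$$

Theorem 2 is not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

Call a set $\{u,v,y\}$ satisfying (S) a *triple*. Its three entries are distinct, since if two were equal, the reciprocal of the third would be zero. As (S) is symmetric, each triple accounts for exactly six ordered solutions.

**Lemma 3.** *A periodic $f$ is preferred if and only if*
$$
f(u)+f(v)+f(y)+f(0)=0\qquad\text{for every triple }\{u,v,y\}. \tag{2}
$$
*There are exactly $(q-4)/6$ triples.*

*Proof.* Every point of $U$ has $x\neq0$. Substitute $u=1/x$ and $v=u+y+1$. After multiplication by $u^2y(y+1)$, the conditions defining $U$ become $uv=y(y+1)\ne0$, that is,
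$$
uv=y(u+v)\neq0 .
$$
This says exactly that $u,v,y$ are nonzero and $1/y=1/u+1/v$. So the substitution is a bijection from $U$ to the ordered solutions of (S). By periodicity, it turns (1) into (2).

It remains to show that $|U|=q-4$. Put $z=xy$. Multiplied by $y^2$, the equation of $U$ reads
$$
z^2+z+1=\frac1{y+1}.
$$
The map $y\mapsto 1/(y+1)$ permutes $K\setminus\mathbb F_2$. Hence the points of $U$ correspond bijectively to the elements $z$ with $z^2+z\notin\mathbb F_2$. These are the $q-4$ elements of $K\setminus\mathbb F_4$. ∎

The next lemma is the result of [2]. As in [5], the idea is Nyberg's argument for the inverse function [7]. Writing it in terms of reciprocals removes the case distinctions on the values of $f$.

**Lemma 4.** *If $f\in\mathcal{PBF}$, then $G_f$ is a differentially 4-uniform permutation.*

*Proof.* By periodicity, $u\mapsto u+f(u)$ is its own inverse, so $G_f$ is a permutation.

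Fix $a\ne0$ and $b$. The solutions of $G_f(x)+G_f(x+a)=b$ come in pairs $\{x,x+a\}$. Taking inverses, these correspond to the pairs $\{u,v\}$ with
$$
u^{-1}+v^{-1}=a,\qquad u+v+f(u)+f(v)=b. \tag{3}
$$
Every such pair has sum $b$ or $b+1$. A pair not containing $0$ is determined by its sum, because its product is $uv=(u+v)/a$. The only possible pair containing $0$ is $\{0,y\}$, where $y=1/a$.

Suppose there are more than two pairs. Then they are $\{0,y\}$ and two pairs not containing $0$, whose sums form the set $\{b,b+1\}=\{y,y+1\}$. Let $\{u,v\}$ be the pair with sum $y+1$. Then $\{u,v,y\}$ is a triple. Adding the second equation of (3) for $\{u,v\}$ to that for $\{0,y\}$ gives
$$
f(u)+f(v)+f(y)+f(0)=u+v+y=1,
$$
contrary to (2). ∎

The value 4 is attained, since every $x\in\mathbb F_4$ is a solution when $a=b=1$.

**Proof of (i).** Periodicity and (1) are homogeneous linear conditions, so $\mathcal{PBF}$ is a vector space. So is $\mathcal{PF}$, its preimage under the linear map $D:R\mapsto D_R$. ∎

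The image of $D$ is the whole space of periodic functions. Indeed, if $f$ is periodic and $\operatorname{Tr}\theta=1$, then $R(x)=\theta xf(x)$ has $D_R=f$. In particular, the two families in (iii) coincide.

**Proof of (iii).** The periodic functions form a space of dimension $q/2$. By Lemma 3, $\mathcal{PBF}$ is cut out of it by $(q-4)/6$ linear equations, so
$$
\dim\mathcal{PBF}\ \ge\ \frac q2-\frac{q-4}6=\frac{q+2}3 .
$$
Distinct $f$ give distinct $G_f$, and Lemma 4 applies to each of them. A function is determined by its graph, so a CCZ-class has at most as many members as there are affine maps $\mathbb F_2^{2n}\to\mathbb F_2^{2n}$, namely $2^{4n^2+2n}$. Dividing gives the bound. ∎

**Proof of (ii).** We first show that the members of $L_2$ are the triples translated by 1.

By Vieta's formulas, the triples are the root sets of those cubics $X^3+X^2+c$, with $c\ne0$, that split over $K$. Translation by 1 turns these into the cubics $X^3+X+c$. In characteristic 2, the factorization
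$$
X^3+Y^3+Z^3-3XYZ=\prod_{i=0}^2(X+\omega^iY+\omega^{-i}Z)
$$
gives
$$
X^3+X+(\alpha^3+\alpha^{-3})=\prod_{i=0}^2\big(X+\omega^i\alpha+\omega^{-i}\alpha^{-1}\big). \tag{4}
$$
For $\alpha\notin\mathbb F_4$ the constant $c=\alpha^3+\alpha^{-3}$ is nonzero, so $A_\alpha$ avoids $\mathbb F_2$ and is a translated triple. Each $c$ arises from at most six $\alpha$, because $\alpha^6+c\alpha^3+1=0$. Thus $|L_2|\ge(q-4)/6$, and by Lemma 3 every translated triple belongs to $L_2$.

By (2) and periodicity, the preferred Boolean functions with $f(0)=f(1)=0$ are therefore exactly the vectors of $\ker M$, extended by zero on $\mathbb F_2$. The constant function 1 is also preferred, so
$$
\dim\mathcal{PBF}=1+(q-2-\operatorname{rank}M)=q-1-\operatorname{rank}M .
$$
Finally, $D$ maps a space of dimension $nq$ onto the periodic functions, which have dimension $q/2$. Hence
$$
\dim\mathcal{PF}=nq-q/2+\dim\mathcal{PBF}=nq+q/2-1-\operatorname{rank}M. \qquad∎
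$$

## 3. Proof of Theorem 2

The members of $L_1$ are root sets of polynomials $X^2+X+c$. By (4), the members of $L_2$ are root sets of polynomials $X^3+X+c$. All these roots are simple, and within each family distinct members are disjoint.

A nontrivial linear relation among the rows of $M$ would therefore give a nonempty set $W$ that is both a disjoint union of members of $L_1$ and a disjoint union of members of $L_2$. The nonconstant polynomial $P=\prod_{w\in W}(X+w)$ would then be a polynomial in $X^2+X$ and also a polynomial in $X^3+X$. So we could write
$$
P(X)-P(0)=B\big(X(X+1)\big)=C\big(X(X+1)^2\big),
$$
where $B$ and $C$ are nonzero polynomials vanishing at $0$, say to orders $r\ge1$ and $s\ge1$. Comparing orders of vanishing at $X=0$ gives $r=s$. Comparing them at $X=1$ gives $r=2s$. This is a contradiction.

Hence
$$
\operatorname{rank}M=|L_1|+|L_2|=\Big(\frac q2-1\Big)+\frac{q-4}6=\frac{2q-5}3,
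$$
and the two dimensions follow from Theorem 1(ii). ∎

The comparison of multiplicities is a special case of an argument of Beals, Wetherell and Zieve [8, Theorem 1.2]. They use it to show that $X^2+X$ and $X^3+X^2$ have no common composite over $\mathbb F_2$. What is new here is its connection with $M$.

Theorem 2 shows that the construction yields exactly $2^{(q+2)/3}$ permutations. So the exponent in Theorem 1(iii) is optimal up to the term $4n^2+2n$.
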